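\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Biharmonic PNMC surfaces in complex space forms]
{Biharmonic surfaces with parallel normalized mean curvature
in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fetcu and Pinheiro classified the complete proper-biharmonic surfaces in
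complex space forms that have parallel mean curvature vector $H$ and
non-negative Gaussian curvature. We remove completeness, the curvature
hypothesis, and the constancy of $|H|$. Assuming only that $H/|H|$ is
parallel, we prove that the surface is totally real and that $|H|$ is
constant, and we give a full local classification in every codimension. We
also obtain a classification in every dimension for totally real submanifolds
with $JH$ tangent, in particular for Lagrangian submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\widetilde M^n(4c)$ be the complex space form of complex dimension $n$
and holomorphic sectional curvature $4c$. Submanifolds are smooth, immersed
and connected. A submanifold is \emph{proper-biharmonic} if it is biharmonic
and not minimal. It is \emph{PMC} if its mean curvature vector $H$ is parallel
in the normal bundle. It is \emph{PNMC} if $H/|H|$ is parallel on the open set
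where $H\ne0$. The PNMC condition does not require $|H|$ to be constant.

\subsection*{Previous results}
Fetcu and Pinheiro \cite{FP} proved that a \emph{complete} proper-biharmonic
\emph{PMC} surface with Gaussian curvature $K\ge0$ in $\CP^n$ is totally real
and is of one of three types: a pseudo-umbilical surface, a Lagrangian torus
in $\CP^2$, or a product of two helices in $\CP^3$. Bibi, Chen, Fetcu and
Oniciuc \cite{BCFO} showed that, for $c\neq0$, a non-minimal PMC surface
satisfies the tangential biharmonic equation if and only if it is totally
real. They also reduced the codimension of such surfaces when they are not
pseudo-umbilical. Fetcu and Nardulli \cite{FN} proved gap theorems for totally
real PMC submanifolds.

More is known for Lagrangian submanifolds. Proper-biharmonic Lagrangian
surfaces were classified by Sasahara \cite{S07} when $|H|$ is constant, and by
Fu, Luo and Oniciuc \cite{FLO} when $K$ is constant. In higher dimensions the
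classifications prescribe the form of the second fundamental form. The
$H$-umbilical case is due to Maeta and Urakawa \cite{MU} under the PNMC
hypothesis and to Sasahara \cite{S26} in general. The parallel case in $\CP^3$
is treated in \cite{FO,S16}.

Biharmonic PNMC submanifolds of spheres were studied in \cite{BMO}. Chen
\cite{C19} proved that Euclidean spaces contain no proper-biharmonic PNMC
surfaces, so we take $c\ne0$.

\subsection*{New results}
Let $\pi:\Sph^{2n+1}\to\CP^n(4)$ be the Hopf fibration of the unit sphere. An
immersion $G$ into an odd-dimensional unit sphere is \emph{horizontal} if
$\ip{dG}{iG}=0$. Congruence means congruence by a holomorphic isometry, up to
reparametrization.

\begin{mainthm}\label{A}
Let $\Sigma$ be a proper-biharmonic PNMC surface in $\widetilde M^n(4c)$,
$c\ne0$. Then $c>0$, the surface is totally real, and $H$ is parallel.
Normalize $c=1$. Then $\Sigma$ is locally congruent to $\pi\circ F$, where $F$
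is of one of the following types.
\begin{enumerate}
\item[(i)] $F=\frac1{\sqrt2}(1,G)$, where $G$ is a horizontal minimal surface
in $\Sph^{2n-1}$ and $n\ge3$.
\item[(ii)] $F=\bigl(\sqrt p\,e^{it},\sqrt{1-p}\,\cos s,
\sqrt{1-p}\,\sin s\bigr)\in\CC^3\subset\CC^{n+1}$, where
$p=\frac{9\pm\sqrt{41}}{20}$.
\item[(iii)] $F$ is the following map into $\CC^4\subset\CC^{n+1}$:
\[
F=\tfrac1{\sqrt{12}}\Bigl(2e^{it}\cos s,\ 2e^{it}\sin s,\
\sqrt{4+\sqrt6}\;e^{i(-2+\sqrt6)t},\
\sqrt{4-\sqrt6}\;e^{i(-2-\sqrt6)t}\Bigr).
\]
\end{enumerate}
The type is the same at all points, and type \textup{(iii)} does not occur if
$\Sigma$ is closed. Conversely, all these surfaces are proper-biharmonic and
PMC.
\end{mainthm}

Thus complex hyperbolic spaces contain no proper-biharmonic PNMC surfaces, and
in $\CP^2$ the only ones are open parts of Sasahara's two tori (ii).

Theorem~\ref{A} contains the main theorem of \cite{FP} and removes three of
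its hypotheses: completeness, $K\ge0$, and constancy of $|H|$. The last is the
main difficulty. When $|H|$ varies, the tangential biharmonic equation is no
longer an algebraic condition on the K\"ahler angle.

The hypothesis $K\geq 0$ does exclude solutions: in (i), $G$ can be a closed
minimal surface of higher genus in $\Sph^3\subset\RR^4\subset\CC^4$. Also,
``PNMC'' cannot be dropped or replaced by ``$|H|$ constant''. Sasahara's
surface $\frac1{\sqrt2}(e^{is},e^{-is}\sin\sqrt2t,e^{-is}\cos\sqrt2t)$ is
proper-biharmonic in $\Sph^5$ with $|H|=1/2$ \cite{S05}, and its image in the
totally geodesic $\RR P^5\subset\CP^5$ is not on our list.

Our second result extends type (ii) to all dimensions, with no assumption on
the form of the second fundamental form.

\begin{mainthm}\label{B}
Let $\Sigma^m$, $m\geq2$, be a totally real proper-biharmonic PNMC submanifold
of $\widetilde M^n(4c)$ with $JH$ tangent to $\Sigma$. (The last condition is
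automatic if $\Sigma$ is Lagrangian.) Then $c>0$ and $H$ is parallel. For
$c=1$, $\Sigma$ is locally congruent to
\begin{equation}\label{model}
\pi\bigl(\sqrt p\,e^{it}G_1,\ \sqrt{1-p}\;G_2\bigr),\qquad
\frac{m_1+1}{p}+\frac{m_2+1}{1-p}=2m+6,\quad 0<p<1.
\end{equation}
Here $G_j:\Sigma_j^{m_j}\to\Sph^{2n_j+1}$ is a horizontal minimal immersion
(a point if $m_j=0$), $m_1+m_2=m-1$, and $n_1+n_2=n-1$. Conversely, every
immersion \eqref{model} satisfies the hypotheses.
\end{mainthm}

The submanifolds \eqref{model} are of the Clifford type studied in
\cite{FLMO}, and surface (iii) is described in \cite{FP} through Frenet data.
What is new in both theorems is that the lists are exhaustive under these
hypotheses.

\section{Preliminaries}

The curvature tensor of $\widetilde M^n(4c)$ is
\begin{equation}\label{curv}
\bar R(X,Y)Z=c\{\ip YZX-\ip XZY+\ip{JY}ZJX-\ip{JX}ZJY+2\ip X{JY}JZ\}.
\end{equation}
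We take $\Delta=\tr\nabla^2$. A submanifold $\Sigma^m$ with second fundamental
form $\sigma$ is biharmonic if and only if (see \cite{BMO,FP})
\begin{align*}
-\Delta^\perp H+\tr\sigma(\cdot,A_H\cdot)+\tr(\bar R(\cdot,H)\cdot)^\perp&=0,\\
\tfrac m2\nabla|H|^2+2\tr A_{\nabla^\perp_\cdot H}(\cdot)
+2\tr(\bar R(\cdot,H)\cdot)^\top&=0.
\end{align*}
Where $H\ne0$, put $f=|H|$, $\xi=H/f$, $A=A_\xi$ and $T=(J\xi)^\top$. By
\eqref{curv}, $\tr\bar R(\cdot,\xi)\cdot=c(-m\xi+3JT)$. If $\nabla^\perp\xi=0$,
the biharmonic equations therefore become
\begin{equation}\label{bih}
\begin{gathered}
\tr\sigma(\cdot,A\cdot)=\Bigl(\frac{\Delta f}f+mc\Bigr)\xi-3c(JT)^\perp,\\
A\nabla f+\tfrac m2f\nabla f=-3cf(JT)^\top .
\end{gathered}
\end{equation}

An immersion into $\CP^n(4)$ is totally real if and only if it has local
horizontal lifts $F$ to $\Sph^{2n+1}$ \cite{R}. We identify vector fields
along the immersion with their horizontal lifts, so that $J=i$. For such a
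field $Y$ and a tangent vector $X$, the derivative in $\CC^{n+1}$ is
\begin{equation}\label{lift}
dY(X)=\bar\nabla_XY-\ip XYF-\ip{iX}Y\,iF .
\end{equation}

\section{Structure equations}\label{s:str}

In Sections \ref{s:str}--\ref{s:A}, $\Sigma$ is a proper-biharmonic PNMC
surface and $c\ne0$. We work on small connected open subsets of $\{H\ne0\}$ on
which $A$ is either everywhere or nowhere a multiple of the identity. Their
union is dense in $\{H\ne0\}$.

Choose an orthonormal tangent frame with $Ae_i=\lambda_ie_i$, and write
\begin{gather*}
\lambda_1=f+\mu,\qquad\lambda_2=f-\mu,\qquad
\omega_i=\ip{\nabla_{e_i}e_1}{e_2},\\
\sigma(e_1,e_1)=\lambda_1\xi+B,\qquad \sigma(e_1,e_2)=C,\qquad
\sigma(e_2,e_2)=\lambda_2\xi-B.
\end{gather*}
The function $\mu$ may have either sign, so we are free to interchange $e_1$
and $e_2$. Put $e_3=\xi$ and $E=\operatorname{span}(e_1,e_2,e_3)$. Then
$B,C\in E^\perp$. We identify $E$ with $\RR^3$, with its cross product, and
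set
\begin{gather*}
x=\ip{Je_2}{e_3},\qquad y=\ip{Je_3}{e_1},\qquad z=\ip{Je_1}{e_2},\\
W=(x,y,z),\quad V=(x,y,0),\quad u=(x,y,-2z),\quad v=(-3y,3x,0),\\
r=x^2+y^2=|T|^2,\qquad q=1-r-z^2,\qquad \delta=\ip Wu=r-2z^2 .
\end{gather*}
The surface is totally real exactly when $z=0$. For $w\in E$ we have
$Jw=W\times w+\cN w$ with $\cN w\in E^\perp$. Hence
\begin{equation}\label{gram}
\ip{\cN w}{Jw'}=\ip{\cN w}{\cN w'}=q\ip w{w'}+\ip Ww\ip W{w'} .
\end{equation}
In particular $q\ge0$, and $\cN$ is injective when $q>0$. Note also that
\[
T=-v/3,\qquad W\times u=zv,\qquad W\times v=-3zu+3\delta e_3=-3zV+3re_3 .
\]

Equations \eqref{bih} now read
\begin{gather}
(2f+\mu)\,e_1f=-3cfzx,\qquad(2f-\mu)\,e_2f=-3cfzy,\label{tan}\\
\Delta f=f\,(2f^2+2\mu^2-2c-3cr),\label{lap}\\
2\mu B=c\,\cN v.\label{eqB}
\end{gather}
By \eqref{curv}, $\bar R(e_1,e_2)\xi=cJu=czv+c\,\cN u$. Since
$\bar\nabla_X\xi=-AX$, the same vector equals
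$(\nabla_{e_2}A)e_1-(\nabla_{e_1}A)e_2+2\mu C$. Therefore
\begin{gather}
2\mu\omega_1=e_2(f+\mu)+3czy,\qquad2\mu\omega_2=e_1(f-\mu)+3czx,\label{codA}\\
2\mu C=c\,\cN u.\label{eqC}
\end{gather}

\begin{lemma}\label{umb}
On an open set where $\mu\equiv0$ we have $df=0$ and $W=0$.
\end{lemma}

\begin{proof}
Equations \eqref{tan} and \eqref{codA} give $2\nabla f=-3czV=\nabla f$. So
$\nabla f=0$ and $zV=0$. By \eqref{eqC} and \eqref{gram},
$0=\ip{\cN u}{\cN W}=r-2z^2$. Hence $r=z=0$.
\end{proof}

For the rest of this section assume $\mu\ne0$, and put
\[
k=\frac c{2\mu},\qquad h=k(3r-2),\qquad a_1=\lambda_1-h,\qquad
a_2=\lambda_2+h .
\]
Then $B=k\cN v$ and $C=k\cN u$. By \eqref{gram}, the vectors
$(\ip B{Je_a})_{a=1}^3$ and $(\ip C{Je_a})_{a=1}^3$ are $kqv$ and
$k(qu+\delta W)$. Differentiating the definitions of $x,y,z$, and using
$\bar\nabla J=0$ and $\delta-2q=3r-2$, we get
\begin{equation}\label{dW}
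\begin{aligned}
e_1x&=\omega_1y+za_1,&\quad e_1y&=-\omega_1x,&\quad e_1z&=-xa_1,\\
e_2x&=\omega_2y,& e_2y&=-\omega_2x+za_2,& e_2z&=-ya_2 .
\end{aligned}
\end{equation}
Thus $e_1r=2zxa_1$, $e_2r=2zya_2$, and \emph{$q$ is locally constant}.

Let $D$ be the connection induced on $E^\perp$, and write $D_i=D_{e_i}$. The
$E^\perp$-components of the Codazzi equation are
\begin{equation}\label{cod}
\begin{aligned}
D_1C-D_2B+2\omega_1B+2\omega_2C&=-3cz\,\cN e_1,\\
-D_1B-D_2C+2\omega_1C-2\omega_2B&=-3cz\,\cN e_2 .
\end{aligned}
\end{equation}

\begin{lemma}
If $q=0$, then
\begin{equation}\label{codh}
e_1h+2\omega_2h=-3czx,\qquad e_2h-2\omega_1h=3czy .
\end{equation}
If $q>0$, put $L=6\mu-2h-12k\delta$. Then there are functions $U_1,U_2$ with
\begin{align}
U_1u+(U_2-4kzy)v+z(6\lambda_1+2h)e_1+xLe_3&=0,\label{C1}\\
U_2u-(U_1-4kzx)v-z(6\lambda_2-2h)e_2+yLe_3&=0.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
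If $q=0$, then $\cN w=\ip Ww\eta$, where $\eta=\cN W$ is a unit vector. So
$B=0$ and $C=h\eta$, and \eqref{codh} is the $\eta$-component of \eqref{cod}.

Now let $q>0$, and let $\nabla^E$ be the connection induced on $E$. For a
section $w=(w_1,w_2,w_3)$ of $E$ we have
$\bar\nabla_{e_i}w=\nabla^E_{e_i}w+\cN b_iw$, where
\[
b_1w=k(w_1v+w_2u),\qquad b_2w=k(w_1u-w_2v).
\]
The $E^\perp$-component of $J\cN w=-w-J(W\times w)$ is $-\cN(W\times w)$.
Differentiating $\cN w=Jw-W\times w$ therefore gives
$D_i(\cN w)=\cN\cD_iw$, where
\[
\cD_iw=\nabla^E_{e_i}w-W\times b_iw-b_i(W\times w).
\]
By \eqref{dW}, $\nabla_{e_i}V=za_ie_i$, and we obtain
\begin{align*}
\cD_1u&=z(a_1+2\lambda_1)e_1+x(\lambda_1+2a_1-3k\delta)e_3+2kzy\,v,\\
\cD_2u&=z(a_2+2\lambda_2)e_2+y(\lambda_2+2a_2+3k\delta)e_3+2kzx\,v,\\
\cD_1v&=3za_1e_2+y(-3\lambda_1+9k\delta)e_3-6kzy\,u,\\
\cD_2v&=-3za_2e_1+x(3\lambda_2+9k\delta)e_3-6kzx\,u .
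\end{align*}
(The terms with no explicit factor $k$ come from $\nabla^E$.) Substitute
$B=k\cN v$ and $C=k\cN u$ into \eqref{cod}, cancel the injective map $k\cN$,
and use $c=2\mu k$. This gives \eqref{C1} and \eqref{C2} with
\[
U_1=\frac{e_1k}k+2\omega_2+6kzx,\qquad
U_2=-\frac{e_2k}k+2\omega_1+6kzy.\qedhere
\]
\end{proof}

\section{The surface is totally real}

Proving that a function is constant by showing that it is a root of a nonzero
polynomial is a standard device in this subject; see for instance \cite{S26}.
The following version spares us from expanding any resultant.

Let $\mathcal R=\RR[\Phi,(2\Phi+1)^{-1}]$. For $P\in\mathcal R[\Psi]$, let
$P_0\in\RR[\Psi]$ be the result of the formal substitution $\Phi=0$.

\begin{lemma}\label{elim}
Let $P,\widetilde P\in\mathcal R[\Psi]$. Suppose that
$\deg P_0=\deg_\Psi P$, and that $P_0$ and $\widetilde P_0$ are nonconstant
and coprime. If continuous functions $\phi\ne-\frac12$ and $\psi$ on a
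connected space satisfy $P(\phi,\psi)=\widetilde P(\phi,\psi)=0$, then $\phi$
is constant.
\end{lemma}

\begin{proof}
The resultant $\operatorname{Res}_\Psi(P,\widetilde P)\in\mathcal R$ vanishes
at every value of $\phi$. Its value at $\Phi=0$ is, up to sign,
$\operatorname{Res}(P_0,\widetilde P_0)$ times a power of the leading
coefficient of $P_0$. So it is a nonzero rational function, and $\phi$ takes
finitely many values.
\end{proof}

\begin{proposition}\label{real}
We have $z=0$ on $\{H\ne0\}$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{umb}, there is an open set on which $\mu z\ne0$.
The field $V$ cannot vanish on an open subset of it, since \eqref{dW} would
give $2f=a_1+a_2=0$. After shrinking the set and possibly interchanging $e_1$
and $e_2$, we may assume that
\[
\mu zx\ne0,\qquad\text{and either $y\ne0$ everywhere or $y\equiv0$.}
\]
By \eqref{tan}, $2f+\mu\ne0$. Introduce
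\begin{gather*}
\phi=\frac f\mu,\qquad\psi=\frac h\mu,\qquad\chi=\frac c{\mu^2},\qquad
\varepsilon=\frac{3cz^2}{\mu^2},\qquad\alpha=\frac1{2\phi+1},\\
\partial_1=\frac\mu{3czx}\,e_1,\qquad M_1=\partial_1\log|\mu|,\qquad
\hat\omega_2=\frac{\mu\,\omega_2}{3czx}.
\end{gather*}
The functions $\phi,\chi,\varepsilon$ do not vanish. From \eqref{tan},
\eqref{codA} and $\partial_1(\mu h)=\frac{3c}2\partial_1r=\mu a_1$ we get
\begin{equation}\label{d1}
\begin{gathered}
\partial_1\log f=-\alpha,\qquad2\hat\omega_2=1-\phi\alpha-M_1,\qquad
\partial_1\chi=-2M_1\chi,\\
\partial_1\phi=-\phi(\alpha+M_1),\qquad
\partial_1\psi=\phi+1-\psi-2\psi M_1 .
\end{gathered}
\end{equation}
If $q=0$, then \eqref{codh} shows that $h$ does not vanish on any open set, so
we may assume $\psi\ne0$. In that case \eqref{codh}, \eqref{d1} and
$2\mu h=c(1-3z^2)$ give
\begin{equation}\label{q0}
\partial_1\psi=-1-(1-\phi\alpha)\psi,\qquad
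2\psi M_1=\phi+2-\phi\alpha\psi,\qquad\chi=\varepsilon+2\psi .
\end{equation}
There are four cases.

\medskip\noindent\textbf{Case 1: $y\ne0$ and $q>0$.}
Put $\ell=L/(2z)$ and $\ell'=\ell-4kz$. The $e_3$-components of \eqref{C1} and
\eqref{C2} give $U_1=x\ell$ and $U_2=y\ell$. The $e_2$-component of \eqref{C1}
is then $xy(\ell+3\ell')=0$. The $e_1$-component of \eqref{C1} minus the
$e_2$-component of \eqref{C2} is
\[
(x^2-y^2)(\ell+3\ell')+12zf=0 .
\]
Hence $zf=0$, a contradiction.

\medskip\noindent\textbf{Case 2: $y\ne0$ and $q=0$.}
Now also $2f-\mu\ne0$. Put
\begin{gather*}
\beta=\frac1{2\phi-1},\qquad\gamma=\alpha\beta,\qquad t=\frac1\psi,\\
\partial_2=\frac\mu{3czy}\,e_2,\qquad M_2=\partial_2\log|\mu|,\qquad
\hat\omega_1=\frac{\mu\,\omega_1}{3czy}.
\end{gather*}
Note that $\alpha+\beta=4\phi\gamma$, $\beta-\alpha=2\gamma$ and
$4\phi^2\gamma=1+\gamma$. Equations \eqref{d1} and \eqref{q0}, and the same
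computation in the direction $e_2$, give
\begin{align*}
\partial_1\log f&=-\alpha,&\partial_2\log f&=-\beta,\\
\partial_1\log|t|&=t+\tfrac12(1+\alpha),&
\partial_2\log|t|&=-t-\tfrac12(1-\beta),\\
2M_1&=(\phi+2)t-\phi\alpha,&2M_2&=(\phi-2)t+\phi\beta,\\
2\hat\omega_2&=1-\phi\alpha-M_1,&2\hat\omega_1&=1-\phi\beta+M_2 .
\end{align*}
In particular $\hat\omega_1-\hat\omega_2=\phi(t-\gamma)/2$. By \eqref{dW},
\[
\partial_1\log|y|=-\hat\omega_1,\qquad\partial_2\log|x|=\hat\omega_2,\qquad
\partial_i\log|z|=-\frac{a_i}{\mu\varepsilon}.
\]
Since $[e_1,e_2]=-\omega_1e_1-\omega_2e_2$, it follows that
\begin{align*}
[\partial_1,\partial_2]
&=\Bigl(M_1+\frac{a_1}{\mu\varepsilon}+\hat\omega_1-\hat\omega_2\Bigr)\partial_2
-\Bigl(M_2+\frac{a_2}{\mu\varepsilon}+\hat\omega_1-\hat\omega_2\Bigr)\partial_1\\
&=\phi\Bigl(t+\frac1\varepsilon\Bigr)(\partial_2-\partial_1)
+\Bigl(t+\frac{1-\psi}\varepsilon-\frac{1+\gamma}4\Bigr)
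(\partial_1+\partial_2).
\end{align*}

Apply this identity first to $\log(ft^2)$, whose $\partial_1$- and
$\partial_2$-derivatives are $1+2t$ and $-(1+2t)$. The left side is
$-2(\partial_1+\partial_2)t=-4\phi\gamma t$, so
\begin{equation}\label{I}
(1+2t)(1+\varepsilon t)=2\varepsilon\gamma t .
\end{equation}
Apply it next to $-\log f$. The left side is
\[
\partial_1\beta-\partial_2\alpha
=2\phi\bigl[\beta^2(\alpha+M_1)-\alpha^2(\beta+M_2)\bigr]
=\phi\gamma\,[3\gamma-1+6t+10\gamma t],
\]
and the right side is $\phi\gamma\,[6t-1-\gamma+(6-4\psi)/\varepsilon]$. Hence
\begin{equation}\label{II}
\varepsilon\gamma(2+5t)=3-2\psi .
\end{equation}

Equations \eqref{I} and \eqref{II} force $1+2t\ne0$ and $2+5t\ne0$. They
therefore express $\varepsilon\gamma$, then $\varepsilon$, and then $\gamma$
as rational functions of $t$. Consequently
\[
\mu^2=\frac c{\varepsilon+2\psi},\qquad f^2=\frac{1+\gamma}{4\gamma}\,\mu^2,
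\qquad z^2=\frac{\varepsilon\mu^2}{3c}
\]
are rational functions of $t$ as well, and $df\wedge dz=0$. This says that
$\alpha a_2=\beta a_1$, that is,
$\alpha(\phi-1+\psi)=\beta(\phi+1-\psi)$, which reduces to $\psi=3/2$. Then
\eqref{II} gives $\varepsilon\gamma=0$, a contradiction.

\medskip
In the two remaining cases $y\equiv0$. Then \eqref{dW} gives $\omega_1=0$ and
$\omega_2=za_2/x$. Put $\varrho=3cr/\mu^2=2(\psi+\chi)$, which does not
vanish. The formula for $\hat\omega_2$ in \eqref{d1} becomes
\begin{equation}\label{y0}
(\psi+\chi)(1-\phi\alpha-M_1)=\phi-1+\psi .
\end{equation}
It suffices to prove that $\phi$ and $\chi$ are constant. Then $\mu$ and $f$
are constant, which contradicts $\partial_1\log f=-\alpha\ne0$. We regard
polynomial expressions in $\phi,\alpha,\psi$ as elements of
$\mathcal R[\Psi]$.

\medskip\noindent\textbf{Case 3: $y\equiv0$ and $q>0$.}
Eliminating $U_1$ between the $e_1$-component of \eqref{C1} and the
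$e_2$-component of \eqref{C2} gives
$3(6\lambda_1+2h)+12kr=6\lambda_2-2h$. Since $3kr=h+c/\mu$, this is
\begin{equation}\label{chi}
\chi=-3(\phi+2+\psi).
\end{equation}
Put $Q=3\phi+6+2\psi=-(\psi+\chi)\ne0$. By \eqref{y0},
\[
QM_1=Q(1-\phi\alpha)+\phi-1+\psi.
\]
With \eqref{d1}, this shows that $Q\partial_1$ acts as a derivation of
$\mathcal R[\Psi]$, and that
\[
(QM_1)_0=5+3\Psi,\qquad(Q\partial_1\phi)_0=0,\qquad
(Q\partial_1\psi)_0=6-14\Psi-8\Psi^2 .
\]
Differentiating \eqref{chi} by means of \eqref{d1} gives
\[
P:=(\phi+4)QM_1+Q(\phi+1-\phi\alpha-\psi)=0 .
\]
Hence also $\widetilde P:=Q\partial_1P=0$. The polynomial $P$ is quadratic in
$\psi$ with leading coefficient $-2$, and
\[
P_0=-2(\Psi^2-4\Psi-13),\qquad
\widetilde P_0=8(\Psi-2)(4\Psi^2+7\Psi-3).
\]
These are coprime, so $\phi$ is constant by Lemma~\ref{elim}. Then $P=0$ makes
$\psi$ constant, and \eqref{chi} makes $\chi$ constant.

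\medskip\noindent\textbf{Case 4: $y\equiv0$ and $q=0$.}
Put $\zeta=\chi/(\phi\psi)$ and
\[
N=2\psi(1-\phi\alpha-M_1)=(2-\phi\alpha)\psi-\phi-2,\qquad S=3+\alpha\psi .
\]
Equation \eqref{y0} is equivalent to $N\zeta=S$. Let a dot denote
$\psi\partial_1$. By \eqref{d1} and \eqref{q0},
\[
\dot\phi=-\tfrac12\phi\bigl(\phi+2+(2-\phi)\alpha\psi\bigr),\qquad
\dot\psi=-\psi-(1-\phi\alpha)\psi^2,\qquad\dot\zeta=\Lambda\zeta,
\]
where $\Lambda=(1+\alpha-\frac12\phi\alpha)\psi-\frac12\phi$. Differentiating
$N\zeta=S$ and multiplying by $N$ gives
\[
P:=\dot NS-N\dot S+\Lambda NS=0 .
\]
The degree of $P$ in $\psi$ is at most $3$. We have $N_0=2(\Psi-1)$,
$S_0=\Psi+3$ and $\Lambda_0=2\Psi$, so
\[
P_0=-8\Psi(1+\Psi)+4\Psi(\Psi-1)(\Psi+3)=4\Psi(\Psi^2-5).
\]

A second polynomial comes from \eqref{lap}. We first claim that $e_2f=0$.
Indeed, $e_2(f+\mu)=0$ by \eqref{codA}. On the open set where $e_2f\ne0$,
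\eqref{tan} gives $\mu=2f$, and hence $3e_2f=0$. So that set is empty.

Thus $\nabla f=-3c\,\phi\alpha\,zV$. By \eqref{dW} and \eqref{d1},
\[
\Div(zV)=2fz^2-ra_1,\qquad
\partial_1(\phi\alpha)=-\phi\alpha^2(\alpha+M_1).
\]
Dividing \eqref{lap} by $f\mu^2$, we obtain
\[
\alpha^2\varepsilon\varrho(\alpha+M_1)+\alpha\varrho(\phi+1-\psi)
-2\alpha\phi\varepsilon-2\phi^2-2+2\chi+\varrho=0 .
\]
Substitute $\chi=\phi\psi\zeta$, $\varrho=2\psi(1+\phi\zeta)$,
$\varepsilon=\psi(\phi\zeta-2)$, and the value of $\psi M_1$ from \eqref{q0}.
The left side becomes a polynomial of degree at most two in $\phi\zeta$, with
coefficients in $\mathcal R[\Psi]$. Multiply by $N^2$ and replace $N\zeta$ by
$S$. This gives an equation $\widetilde P=0$ with
$\widetilde P\in\mathcal R[\Psi]$. The terms that contained $\phi\zeta$ do not
contribute to $\widetilde P_0$, and $(\psi M_1)_0=1$. Therefore
\[
\widetilde P_0=N_0^2\,\bigl[-4\Psi(\Psi+1)+2\Psi(1-\Psi)-2+2\Psi\bigr]
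=-8(\Psi-1)^2(3\Psi^2+1).
\]
This is coprime to $P_0$, so $\phi$ is constant by Lemma~\ref{elim}.

Now $\dot\phi=0$ reads $(\phi-2)\alpha\psi=\phi+2$. Since $\psi\ne0$, it
follows that $\phi\ne\pm2$ and that $\psi$ is constant. Moreover
$M_1=-\alpha$, so $N=2\alpha\psi(\phi+2)\ne0$. Hence $\zeta=S/N$ is constant,
and so is $\chi$. This finishes the last case.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

\subsection*{The mean curvature is constant}
Work first where $\mu\ne0$. Since $z=0$, equations \eqref{dW} give
\begin{equation}\label{z0}
dr=0,\qquad xa_1=ya_2=0 .
\end{equation}
Suppose that $df\ne0$ on an open set, say $e_1f\ne0$. By \eqref{tan},
$\mu=-2f$ and $e_2f=0$.

If $r>0$, then $a_1a_2=0$. This says that $c(3r-2)$ equals $4f^2$ or $12f^2$,
so $f$ is constant, a contradiction.

If $r=0$, then $B=C=0$, and we argue as for surfaces in $\Sph^3$ \cite{CMO}.
By \eqref{codA}, $\omega_1=0$ and $e_1f=-\frac43f\omega_2$, so
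$\omega_2\neq0$. The Gauss equation is
\[
K=-e_1\omega_2-\omega_2^2=c-3f^2.
\]
We have $\Delta f=e_1e_1f+\omega_2e_1f=f(\frac{16}9\omega_2^2+\frac43K)$, so
\eqref{lap} gives $\frac{16}9\omega_2^2=14f^2-\frac{10}3c$. Differentiating
this yields $e_1\omega_2=-\frac{21}2f^2$. The Gauss equation then gives
$\omega_2^2=\frac{27}2f^2-c$. Thus $45f^2=-7c$, again a contradiction.

Together with Lemma~\ref{umb} and continuity, this shows that $df=dr=0$ on
$\{H\ne0\}$. A nonzero level set of $|H|$ is therefore open and closed. So $f$
is a positive constant on $\Sigma$, $H$ is parallel, $\Sigma$ is totally real,
and $r$ is constant. By \eqref{lap},
\begin{equation}\label{const}
2f^2+2\mu^2=c(2+3r).
\end{equation}
Hence $c>0$ and $\mu^2$ is constant on $\Sigma$. We now take $c=1$. The
constants $\mu^2$ and $r$ will determine the type.

\subsection*{The case $\mu=0$}
Here $W=0$ by Lemma~\ref{umb}, and $f=1$ by \eqref{const}. Let $F$ be a local
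horizontal lift. By \eqref{lift}, $d\xi=-dF$. So $(F+\xi)/\sqrt2$ is a
constant unit vector, which we may take to be $(1,0,\dots,0)$. The unit vector
$G=(F-\xi)/\sqrt2$ is Hermitian-orthogonal to it. Thus $F=(1,G)/\sqrt2$, where
$G$ is a horizontal surface in $\Sph^{2n-1}$. This forces $n\geq3$. The
equation $\Delta F=2\xi-2F$ says that $\Delta G$ is proportional to $G$, so
$G$ is minimal.

Conversely, for $F$ as in (i) we have $H=\xi=(1,-G)/\sqrt2$, $d\xi=-dF$ and
$T=0$. So $H$ is parallel, $A$ is the identity, and \eqref{bih} holds.

\subsection*{The case $\mu\ne0$}
By \eqref{codA}, $\omega_1=\omega_2=0$, so $\Sigma$ is flat. If $r=0$, then
$B=C=0$ and the Gauss equation gives $1+f^2-\mu^2=0$. With \eqref{const} this
forces $f=0$. Hence $0<r\le1$.

If $r=1$, then $JH$ is tangent. We apply Theorem~\ref{B}, which is proved
independently in Section~\ref{s:B}, with $m_1=0$ and $m_2=1$. The curve $G_2$
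is a horizontal great circle, and the equation in \eqref{model} is
$10p^2-9p+1=0$. This gives type (ii), together with its converse.

Now let $0<r<1$, so that $q>0$. By \eqref{z0} and $a_1+a_2=2f$, we have
$xy=0$. Choose the frame so that $y=0$ and $x<0$. Then $a_1=0$, and the
$e_3$-component of \eqref{C1} gives $L=0$. These two equations read
\[
2\mu(f+\mu)=3r-2,\qquad6\mu^2=9r-2 .
\]
Together with \eqref{const} they give $f=2/\sqrt3$, $\mu=-1/\sqrt3$ and
$x=-2/3$. So $B=\sqrt3\,(Je_2+\frac23\xi)$ and $C=Je_1/\sqrt3$. Take
coordinates with $e_1=\partial_s$ and $e_2=\partial_t$. By \eqref{lift}, a
horizontal lift satisfies
\begin{equation}\label{sys}
\begin{gathered}
F_{ss}=\sqrt3\,(\xi+iF_t)-F,\qquad F_{st}=\tfrac i{\sqrt3}F_s,\qquad
F_{tt}=\tfrac1{\sqrt3}\xi-\sqrt3\,iF_t-F,\\
\xi_s=-\tfrac1{\sqrt3}F_s,\qquad\xi_t=-\sqrt3\,F_t+\tfrac23\,iF .
\end{gathered}
\end{equation}
The vectors $F,F_s,F_t,\xi$ have length one. They are pairwise
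Hermitian-orthogonal, except that $\ip{iF_t}\xi=-2/3$. So their initial values
are determined up to $U(n+1)$, and the linear system \eqref{sys} determines
$F$ up to $U(n+1)$.

To identify the solution, take the map in (iii) with $(s,t)$ replaced by
$(\sqrt3s,t/\sqrt3)$, and put
\[
\nu_\pm=-2\pm\sqrt6,\qquad p_\pm=\tfrac{4\pm\sqrt6}{12},\qquad
\xi=\tfrac1{\sqrt3}\diag(-1,-1,1+\nu_+,1+\nu_-)F .
\]
The identity $\nu_\pm^2=2-4\nu_\pm$ gives \eqref{sys}. The identities
$\sum p_\pm=\frac23$, $\sum p_\pm\nu_\pm=-\frac13$ and
$\sum p_\pm\nu_\pm^2=\frac83$ give the required inner products. So $\Sigma$ is
of type (iii).

Conversely, for this map \eqref{sys} shows that $H=\frac2{\sqrt3}\xi$ is
parallel and that $A=\diag(1/\sqrt3,\sqrt3)$. Since $T=\frac23e_2$, we get
$\tr\sigma(\cdot,A\cdot)=2\xi-2Je_2=2\xi-3JT$. Thus \eqref{bih} holds.

Finally, suppose that $\Sigma$ is closed and of type (iii). Its universal
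cover is the flat plane, and the argument above identifies the immersion with
(iii) on the whole plane. If $\pi F(s,t)=\pi F(s',t')$ in (iii), then
$e^{i(-3\pm\sqrt6)(t-t')}\in\{1,-1\}$ for both signs. The ratio
$(-3+\sqrt6)/(-3-\sqrt6)$ is irrational, so $t=t'$. Hence $t$ descends to an
unbounded continuous function on $\Sigma$, which is impossible. \qed

\section{Proof of Theorem \ref{B}}\label{s:B}

For a totally real submanifold of a complex space form, flat or not, the
tensors $\ip{\sigma(\cdot,\cdot)}{J\cdot}$ and $\nabla\sigma$ are totally
symmetric. Suppose that $Z$ is tangent and that $JZ$ is a parallel normal
field with shape operator $A$. Then $\bar\nabla_XZ=JAX$, that is,
\begin{equation}\label{Z}
\nabla Z=0,\qquad\sigma(X,Z)=JAX .
\end{equation}
The tensor $\mathcal S(X_1,X_2,X_3)=\ip{(\nabla_{X_1}A)X_2}{X_3}$ is totally
symmetric. Differentiating \eqref{Z} gives
\begin{equation}\label{S}
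\mathcal S(X_1,X_2,X_3)=\ip{(\nabla_Z\sigma)(X_1,X_2)}{JX_3}.
\end{equation}

Splitting theorems for complete Lagrangian PMC submanifolds of $\CC^n$ are due
to Urbano and to Ki and Kim; see the survey \cite{Csurvey}. We need the
following local statement in arbitrary codimension.

\begin{lemma}\label{par}
Consider a totally real submanifold of $\CC^{n+1}$ for which $\tr\sigma=JZ$ is
parallel, with $Z$ tangent. Then the shape operator $A$ of $JZ$ is parallel.
\end{lemma}

\begin{proof}
By density, it suffices to work where the distinct eigenvalues $\lambda_j$ of
$A$ have constant multiplicities $d_j$. Let $E_j$ be the eigenbundles, and let
$Z_j$ be the $E_j$-component of $Z$. By the Ricci equation, $A$ commutes with
all shape operators. So $\sigma(E_j,E_l)=0$ for $j\ne l$.

By \eqref{Z}, $\sigma(X,Z_j)=\lambda_jJX$ for $X\in E_j$. Hence
\[
|Z_j|^2=\ip{\tr\sigma}{JZ_j}=\tr\ip{\sigma(\cdot,Z_j)}{J\cdot}=d_j\lambda_j ,
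\]
and in particular $\lambda_j\ge0$.

If $X_1,X_2,X_3$ are sections of three different eigenbundles, then \eqref{S}
and the symmetry of $\ip{\sigma(\cdot,\cdot)}{J\cdot}$ give
\begin{equation}\label{three}
\mathcal S(X_1,X_2,X_3)
=-\ip{\sigma(\nabla_ZX_1,X_2)+\sigma(X_1,\nabla_ZX_2)}{JX_3}=0 .
\end{equation}
For sections $Y$ of $E_l$ and $Y'$ of $E_j$ we always have
\begin{equation}\label{two}
\mathcal S(X,Y,Y')=X(\lambda_l)\ip Y{Y'}
+(\lambda_l-\lambda_j)\ip{\nabla_XY}{Y'} .
\end{equation}
Let $X\in E_k$ with $k\ne j$. Using $\nabla Z=0$, \eqref{three} and
\eqref{two}, we find
\begin{equation}\label{dl}
d_jX(\lambda_j)=-2\sum_{l\ne j}\ip{\nabla_XZ_l}{Z_j}
=2\sum_{l\ne j}\frac{\mathcal S(X,Z_l,Z_j)}{\lambda_j-\lambda_l}
=\frac{2Z_j(\lambda_k)\ip X{Z_k}}{\lambda_j-\lambda_k}.
\end{equation}
Put $a=d_jZ_k(\lambda_j)$ and $b=d_kZ_j(\lambda_k)$. Taking $X=Z_k$, and then
interchanging $j$ and $k$, gives
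\[
(\lambda_j-\lambda_k)a=2\lambda_kb,\qquad(\lambda_k-\lambda_j)b=2\lambda_ja .
\]
The determinant of this system is $-(\lambda_j+\lambda_k)^2\ne0$, so $a=b=0$.
By \eqref{dl}, $X(\lambda_j)=0$ for all $X\perp E_j$. Since
$\sum d_j\lambda_j=|Z|^2$ is constant, all the $\lambda_j$ are constant. Now
\eqref{three}, and \eqref{two} with $l=j$, give $\mathcal S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1: $H$ is parallel.} Where $H\ne0$, write $\xi=JZ$ with $Z$ a unit
tangent field. The trace of \eqref{S} over $X_1,X_2$ gives
$\nabla f=Z(f)Z$. On the open set where $\nabla f\ne0$, equation \eqref{bih}
then gives $AZ=-\frac m2fZ$. Taking the divergence yields
$mZ(f)=-\frac m2Z(f)$, so this set is empty. Hence $f$ is a positive constant
on $\Sigma$.

Put $\tau=mH$. The biharmonic equations reduce to
\begin{equation}\label{bihB}
\tr\sigma(\cdot,A_\tau\cdot)=(m+3)c\,\tau .
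\end{equation}
Pairing with $\tau$ shows that $c>0$. We take $c=1$.

\smallskip
\emph{Step 2: the Hopf cylinder.} Write $\tau=iY$, with $Y$ a parallel tangent
field, and put $d=m+1$. Let $F_0$ be a local horizontal lift of $\Sigma$. Then
$F=e^{i\theta}F_0$ is a totally real isometric immersion of an open part of
$\RR\times\Sigma$ into $\CC^{n+1}$. We mark its second fundamental form and
shape operators with hats. Let $\Theta=\partial_\theta=iF$. By \eqref{lift},
for $X,X'$ tangent to $\Sigma$,
\begin{equation}\label{cyl}
\hat\sigma(X,X')=\sigma(X,X')-\ip X{X'}F,\qquad
\hat\sigma(\cdot,\Theta)=i(\cdot).
\end{equation}
By \eqref{Z} and \eqref{cyl}, $\tau$ is a parallel normal field of $F$, with
\[
\hat A_\tau X=A_\tau X+\ip XY\Theta,\qquad\hat A_\tau\Theta=Y.
\]
Therefore
$\tr\hat\sigma(\cdot,\hat A_\tau\cdot)
=\tr\sigma(\cdot,A_\tau\cdot)+2\tau-|\tau|^2F$, and \eqref{bihB} is equivalent
to
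\begin{equation}\label{bihC}
\tr\hat\sigma(\cdot,\hat A_\tau\cdot)=(d+4)\tau-|\tau|^2F .
\end{equation}

\smallskip
\emph{Step 3: splitting.} The field
$\tr\hat\sigma=\tau-d\cdot F=i(Y+d\cdot\Theta)$ is parallel in the normal
bundle. By Lemma~\ref{par}, its shape operator
$\hat A=\hat A_\tau+d\cdot I$ is parallel. Let $\lambda_j$, $d_j$ and $P_j$ be
its distinct eigenvalues, their multiplicities, and its eigenprojections.
Locally the cylinder is the Riemannian product of the leaves of the
eigenbundles.

Put $F_j=-iP_j\Theta$, so that $F=\sum F_j$. The field $P_j\Theta$ is
parallel, and $\hat\sigma(X,P_j\Theta)=\hat\sigma(P_jX,\Theta)=iP_jX$. So the
differential of $F_j$ is $P_j$. Thus $F_j$ depends only on the $j$-th factor,
it immerses that factor isometrically, and $p_j=|F_j|^2$ is a positive
constant.

The cylinder is totally real, so the $F_j$ are pointwise Hermitian-orthogonal.
They depend on independent variables, so they take values in mutually
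orthogonal complex subspaces. Since
\[
\Delta F=\tr\hat\sigma=i\hat A\Theta=-\sum\lambda_jF_j,
\]
we get $\Delta F_j=-\lambda_jF_j$. Hence $F_j$ is minimal in its sphere, and
$\lambda_j=d_j/p_j$. Moreover $iF_j$ is a parallel tangent field of $F_j$. So
locally $F_j=\sqrt{p_j}\,e^{i\theta_j}G_j$, where $G_j$ is a horizontal
immersion of dimension $m_j=d_j-1$. It is minimal, by \eqref{cyl} applied to
$G_j$.

\smallskip
\emph{Step 4: the radii.} Put $\nu_j=\lambda_j-d$. Then
\begin{gather*}
\tau=-\sum\nu_jF_j,\qquad
\tr\hat\sigma(\cdot,\hat A_\tau\cdot)=-\sum\nu_j\lambda_jF_j,\\
\sum p_j=1,\qquad\sum p_j\nu_j=0,\qquad\sum p_j\nu_j^2=|\tau|^2 .
\end{gather*}
Thus \eqref{bihC} is equivalent to
\begin{equation}\label{quad}
\nu_j^2-4\nu_j=|\tau|^2\qquad\text{for all }j .
\end{equation}
There are at least two distinct $\nu_j$, because $\sum p_j\nu_j=0$ and
$\tau\ne0$. By \eqref{quad} there are exactly two, and $\nu_1+\nu_2=4$. This
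is the equation in \eqref{model}, with $p=p_1$.

\smallskip
\emph{Step 5: the converse.} The Hopf cylinder of \eqref{model} is the totally
real product $(F_1,F_2)$, where $F_j=\sqrt{p_j}\,e^{i\theta_j}G_j$, $p_1=p$
and $p_2=1-p$. The formulas preceding \eqref{quad} hold with
$\lambda_j=(m_j+1)/p_j$. Both $i\tau$ and the derivatives of
$\tau=-\sum\nu_jF_j$ are tangent to the cylinder. So $JH$ is tangent and $H$
is parallel. Since $\nu_1+\nu_2=4$, we have $\tau\ne0$, and the two numbers
$\nu_j^2-4\nu_j$ coincide. Their mean with weights $p_j$ is $|\tau|^2$. Thus
\eqref{quad} holds, and the immersion is proper-biharmonic.
\end{proof}

\end{document}
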